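\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\topic}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\eop}{\hfill$///$\medskip}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ib}{\overline{I}}
\newcommand{\xx}{{\bf x}}
\newcommand{\ho}{\mathbin{\hat\oplus}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\begin{center}
{\Large\bf A closed model structure for $\omega$-categories, fibrant $n$-nerves, and the smallest site for weak $n$-categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Our aim is to extend Simpson's closed model structure for weak $n$-categories \cite[Theorem 3.1]{S97} to $n=\omega$, and to determine how far two other restrictions in that theorem can be removed. An $n$-precat is a presheaf of sets on a quotient $\Theta^n$ of $\Delta^n$. Tamsamani's weak $n$-categories, or $n$-nerves \cite{Ta}, are the $n$-precats satisfying Segal conditions in every direction. Simpson proved that for finite $n$ the category $PC_n$ of $n$-precats is a cartesian closed model category. In this structure an $n$-nerve need not be fibrant, and the site $\Theta^n$ is infinite as soon as $n\geq 1$.

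We first prove the theorem for $n=\omega$ (Theorem \ref{cmc}). The cofibrations are the monomorphisms. A map is a weak equivalence when the induced map between the freely generated $\omega$-categories is essentially surjective in all dimensions. Induction on $n$ is no longer available, so we let the process of enrichment act on the ordered class of cartesian model structures on $PC_\omega$. One of its fixed points satisfies a coinduction principle, which takes the place of the induction. As a consequence the $\omega$-categories themselves form an $\omega$-category.

Next we show that, for every $n\leq\omega$, the same weak equivalences belong to a model structure whose fibrant objects are {\em exactly} the $n$-nerves (Theorem \ref{fib}). There is another whose fibrant objects are exactly the easy $n$-categories of \cite{S97}. For $n\geq 2$, no model structure with these weak equivalences and either class of fibrant objects can be cartesian.

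Finally we determine the full subcategories of $\Theta^n$ to which the theory can be restricted (Theorem \ref{site}). Up to retracts, they are those containing every multi-index $(m_1,\ldots,m_k)$ with
$$m_1+\cdots+m_k\leq n+1 .$$
For finite $n$ this gives a cartesian model for weak $n$-categories on the presheaves over a {\em finite} category with $2^{n+1}-1$ objects, and the bound is sharp. Remarks in \cite[\S\S 5--6]{S97} suggest that truncating $\Delta$ would break the theory. It turns out that a truncation depending on $n$ is harmless, while no proper truncation works for all $n$.

Here is the earlier work closest to ours.
\newline
---After \cite{HS} and \cite{Pe}, the most general form of Simpson's theorem is in his book \cite{Book}. It performs one step of enrichment over any tractable left proper cartesian model category. Iteration reaches each finite $n$; that the definition does not directly cover $n=\omega$ is noted in \cite[\S 4.2]{Co}. Cartesian models based on other shapes are given in \cite{Ve}, \cite{Re} and \cite{Ara}, and Verity's allows noninvertible cells in all dimensions.
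\newline
---Coinductive equivalences of cells appear in \cite{Ch} and \cite{LMW}. Treating infinite-dimensional categories as a fixed point of enrichment is an idea developed by Cheng and Leinster \cite{CL}, who credit the strict case to Simpson, and by Goldthorpe \cite{Go}. Ozornova, Rovelli and Walde \cite{ORW}, settling a conjecture of Loubaton, show that inverting the maps of $(\infty,\infty)$-categories which are surjective in all dimensions amounts to inverting the coinductive equivalences. Section 4 uses the same relationship, at the level of model structures.
\newline
---Projective model structures for one step of enrichment are in \cite{Be} and \cite{Book}. They give the case $n=2$ of our statement about $n$-nerves. They cannot be iterated by the theorem of \cite{Book}, since they are not cartesian.
\newline
---For $n=1$ our finite site reflects the fact that nerves of categories are $2$-coskeletal. There are related results for bicategories \cite{LP} and truncated quasi-categories \cite{CaLa}. The estimate in Lemma \ref{boundary} is close in spirit to the notion of minimal dimension in \cite{S98}.

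The results we quote, principally the enrichment theorem of \cite{Book}, are stated in \S 2 or where they are used. Everything else is proved. We expect the case $n=\omega$ to present the coinductively complete $(\infty,\infty)$-categories of \cite{ORW}, but we neither prove nor use this. The sharpness in Theorem \ref{site} concerns restriction to subcategories of $\Theta^n$; it says nothing about unrelated sites.

\section{Preliminaries}

Throughout, $0\leq n\leq\omega$ and $\omega\pm1=\omega$. The objects of $\Theta^n$ are the finite sequences $M=(m_1,\ldots,m_k)$ of positive integers with $k\leq n$, including the empty sequence $0$. We pad sequences with zeros when convenient. A morphism $M\to M'$ is a sequence of maps $[m_i]\to[m'_i]$ in $\Delta$, where two sequences are identified if they agree up to and including a term which is a constant map. Put $|M|=\sum m_i$. Write $M\leq M'$ if $m_i\leq m_i'$ for all $i$; then $M$ is a retract of $M'$. We write $PC_n$ for the category of presheaves on $\Theta^n$, and $h(M)$ for the presheaf represented by $M$.

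For $n\geq1$, an $n$-precat $A$ amounts to a set $A_0$ of objects together with $(n-1)$-precats $A(\xx)$, contravariantly functorial in the sequences of objects $\xx=(x_0,\ldots,x_m)$, with $A(x_0)=\ast$. This is equally true for $n=\omega$. The {\em components} of $A$ are $A$ itself, the $A(\xx)$ with $m\geq 1$, their components, and so on. The {\em hom-components} are those obtained using only $m=1$. A map has components and hom-components in the same way.

Let $D$ be a simplicial set and $C$ an $(n-1)$-precat. As in \cite[\S 5]{S97}, the $n$-precat $D\oplus C$ has in simplicial degree $m$ a point for each $m$-simplex of $D$ which is a degeneracy of a vertex, and a copy of $C$ for every other $m$-simplex. A map $\Delta^m\oplus C\to A$ is a sequence $\xx$ together with a map $C\to A(\xx)$. Put $\Sigma C=\Delta^1\oplus C$. We identify $D$ with $D\oplus\ast$. In particular we have $I=\Delta^1$ and the nerve $\Ib$ of the category with two uniquely isomorphic objects. For $j:D\to D'$ and $i:C\to C'$ let
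$$j\ho i:\ (D\oplus C')\cup^{D\oplus C}(D'\oplus C)\longrightarrow D'\oplus C'$$
be the induced map. The analogous map for the direct product is written $j\,\Box\, i$.

Let $\partial_m$ and $s_m$ be the inclusions of the boundary and of the spine (the chain of principal edges) in $\Delta^m$. If $D\subset\Delta^m$ contains the vertices, let $A(D;\xx)$ represent the maps $D\oplus C\to A$ which are given by $\xx$ on objects. The maps $A(\xx)\to A(D;\xx)$ are called {\em matching maps} when $D$ is the boundary, and {\em Segal maps} when $D$ is the spine. The target of a Segal map is $\prod_i A(x_{i-1},x_i)$.

An $n$-precat is a multisimplicial set which is constant in all directions following a zero index. By the Eilenberg--Zilber lemma, each element is uniquely a degeneracy of a nondegenerate element. (For $n=\omega$, apply this to the restrictions to the $\Theta^k$.) By constancy, the multidegree of a nondegenerate element is an object of $\Theta^n$, which we call its {\em shape}. The nondegenerate elements of $h(M)$ have shapes $\leq M$. Those other than the identity generate a subobject, whose inclusion we denote by $b_M:\partial h(M)\to h(M)$. Then
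\begin{equation}\label{bM}
b_0=(\emptyset\to\ast),\qquad b_{(m,M)}=\partial_m\ho b_M .
\end{equation}
As for simplicial sets, a monomorphism $A\to B$ is obtained by attaching one cell $b_M$ for each nondegenerate element of $B$ outside $A$, where $M$ is its shape.

\topic{Easy $n$-categories}

The {\em globular maps} of $PC_n$ are the $\Sigma^k(\emptyset\to\ast)$ for finite $k\leq n$, together with $\Sigma^n(\ast\sqcup\ast\to\ast)$ if $n$ is finite. An {\em easy equivalence} is a map with the right lifting property for these. For $n=\omega$ this says that every hom-component is surjective on objects. An {\em easy $n$-category} is an $n$-precat such that the Segal maps of all its components are easy equivalences. Equivalently, it has the extension property for the {\em standard maps}
$$\Delta^{m_1}\oplus\bigl(\cdots\oplus\bigl(\Delta^{m_l}\oplus(s_m\ho g)\bigr)\bigr),$$
where $0\leq l<n$, $m_i\geq1$, $m\geq2$, and $g$ is a globular map of $PC_{n-l-1}$. For finite $n$ these are the definitions of \cite[\S 2]{S97}. The small object argument for the standard maps gives a natural map $A\to Cat(A)$ to an easy $n$-category. This is the version called $BigCat$ in \cite{S97}; our proofs apply equally to the marked version.

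\topic{Results on model categories}

A model structure on a presheaf category is {\em cartesian} if $\ast$ is cofibrant and, for cofibrations $i$ and $j$, the map $j\,\Box\,i$ is a cofibration which is trivial whenever $i$ or $j$ is. We write $\Ho(A,B)$ for morphisms in the homotopy category and $\Map(A,B)$ for homotopy function complexes. These depend only on the weak equivalences \cite{DK}.

A cofibration is trivial if and only if it lifts against all fibrations between fibrant objects. Hence a left adjoint preserving cofibrations is left Quillen as soon as its right adjoint preserves fibrations between fibrant objects \cite[7.14, 7.15]{JT}.

We use Smith's theorem in the following form (\cite[1.7, 1.15, 1.18]{Bek}, \cite[A.2.6]{HTT}). Let $F$ be a left adjoint from a locally presentable category to a combinatorial model category, and let $G$ be a set of maps in the source. Suppose that $F$ takes the members of $G$ to cofibrations, and the maps with the right lifting property for $G$ to weak equivalences. Then the source has a combinatorial model structure with generating cofibrations $G$, whose weak equivalences are the maps sent by $F$ to weak equivalences.

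The following is the case we need of Simpson's enrichment theorem \cite[Theorems 21.2.1, 21.3.2 and \S 21.4]{Book}.

\begin{theorem}\label{enrich}
Let $1\leq n\leq\omega$, and let $\Mm$ be a cofibrantly generated cartesian model structure on $PC_{n-1}$ in which all objects are cofibrant. There is a cofibrantly generated cartesian model structure $\Mm^+$ on $PC_n$ with the following properties.
\newline
(1) Its cofibrations are generated by $\emptyset\to\ast$ and the $\partial_m\ho i$, with $m\geq1$ and $i$ a generating cofibration of $\Mm$.
\newline
(2) A map $f:A\to B$ which is bijective on objects, and for which all $A(\xx)\to B(f\xx)$ are weak equivalences, is a weak equivalence.
\newline
(3) Call $A$ {\em Segal} if its Segal maps are weak equivalences of $\Mm$. It then determines a category $\tau A$ with objects $A_0$ and sets of morphisms $\Ho(\ast,A(x,y))$. A map $f:A\to B$ between Segal objects is a weak equivalence if and only if all $A(x,y)\to B(fx,fy)$ are weak equivalences and $\tau f$ is essentially surjective.
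\newline
(4) An object is fibrant if and only if it is Segal and its matching maps are fibrations.
\end{theorem}

Start from $PC_0=Set$, with the bijections as weak equivalences and all maps as cofibrations. Iterating the theorem gives the model structure of \cite{S97} for each finite $n$ \cite[\S 22.3]{Book}.

\section{The closed model category structure}

For finite $n$ we keep the definitions of \cite{S97}. For $n=\omega$ we first have to say when two cells are equivalent. Let $A$ be an easy $\omega$-category and $x,y$ objects of a hom-component $B$. An {\em inverse pair} for $x,y$ consists of objects $\sigma$ of $B(x,y,x)$ and $\sigma'$ of $B(y,x,y)$ whose principal edges are of the form $(u,v)$ and $(v,u)$. Let $\sim$ be the largest family of relations, one on the objects of each hom-component of $A$, with the following property:
\begin{quote}
if $x\sim y$, there is an inverse pair for $x,y$ whose long edges satisfy $\sigma_{02}\sim1_x$ and $\sigma'_{02}\sim1_y$.
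\end{quote}
The largest family exists because this property is preserved by unions. A map between easy $\omega$-categories is an {\em exterior equivalence} if, for each of its hom-components $f':A'\to B'$ and each object $y$ of $B'$, there is an object $x$ of $A'$ with $f'x\sim y$.

A map $f$ of $\omega$-precats is a {\em weak equivalence} if $Cat(f)$ is an exterior equivalence. For any $n$, a {\em cofibration} is a map which is injective over every $M$ of length $<n$. For $n=\omega$ these are the monomorphisms. A {\em fibration} is a map with the right lifting property for trivial cofibrations.

\begin{theorem}\label{cmc}
For every $0\leq n\leq\omega$, these definitions make $PC_n$ a cofibrantly generated cartesian closed model category. For $n=\omega$ this structure $\Mm$ satisfies $\Mm^+=\Mm$.
\end{theorem}

An {\em $n$-nerve} is an $n$-precat all of whose components are Segal. For finite $n$ this is Tamsamani's notion \cite[\S 22.3]{Book}.

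\begin{theorem}\label{fib}
Let $0\leq n\leq\omega$.
\newline
(1) Let $K$ be any set of trivial cofibrations in $PC_n$. There is a cofibrantly generated model structure on $PC_n$ with the same weak equivalences, whose fibrant objects are exactly the $n$-nerves with the extension property for $K$. In particular, the fibrant objects can be taken to be all the $n$-nerves, or all the easy $n$-categories.
\newline
(2) If $n\geq2$, there is no cartesian model structure on $PC_n$ with these weak equivalences in which all strict $2$-categories are fibrant.
\end{theorem}

\begin{theorem}\label{site}
Let $0\leq n\leq\omega$, let $\Cc$ be a nonempty full subcategory of $\Theta^n$, and let $r$ be the restriction functor from $PC_n$ to presheaves on $\Cc$. The following are equivalent.
\newline
(a) For every $M\in\Theta^n$ with $|M|\leq n+1$, there is $M'\in\Cc$ with $M\leq M'$.
\newline
(b) The presheaves on $\Cc$ have a cofibrantly generated cartesian model structure for which $r$ preserves and reflects weak equivalences, and is both a left and a right Quillen equivalence.
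\newline
(c) The presheaves on $\Cc$ have some model structure for which $r$ is a left or a right Quillen equivalence.
\end{theorem}

For finite $n$ there are $2^{n+1}-1$ objects of $\Theta^n$ with $|M|\leq n+1$. For $n=2$ they are $0$, $(1)$, $(2)$, $(3)$, $(1,1)$, $(2,1)$ and $(1,2)$.

\topic{Some lemmas}

In the next three lemmas $\Mm$ is as in Theorem \ref{enrich}, and $PC_n$ carries the structure $\Mm^+$.

\begin{lemma}\label{oplus}
Let $j$ be a monomorphism of simplicial sets and $i$ a cofibration of $\Mm$. Then $j\ho i$ is a cofibration. It is trivial if $i$ is trivial or if $j$ is inner anodyne.
\end{lemma}
\pf The first assertion follows from \ref{enrich}(1), since $j$ is built from the $\partial_m$ and $\partial_0\ho i$ is an isomorphism. The map $j\ho i$ is bijective on objects, and over each sequence of objects it is a coproduct of copies of $i$ and of identities. So it is trivial when $i$ is, by \ref{enrich}(2).

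By adjunction, a fibration $p:X\to Y$ therefore induces fibrations
$$X(\xx)\to X(D;\xx)\times_{Y(D;p\xx)}Y(p\xx).$$
Suppose $D$ is the spine and $X,Y$ are fibrant. The Segal maps of $X$ and $Y$ are trivial fibrations, so the displayed map is one too. Thus $s_m\ho i$ lifts against fibrations between fibrant objects, and is trivial.

Now fix $C$. The monomorphisms $j$ for which $j\oplus C$ is a trivial cofibration form a saturated class with the right cancellation property, and we have just seen that it contains the $s_m$. Such a class contains all inner anodyne maps \cite[Lemma 3.5]{JT}. The assertion about $j\ho i$ follows by two-out-of-three.
\eop

In particular $\Delta^m\oplus-$ preserves cofibrations and trivial cofibrations. So a fibration, or trivial fibration, $p:X\to Y$ induces maps $X(\xx)\to Y(p\xx)$ of the same kind.

\begin{lemma}\label{surj}
Let $f:A\to B$ be surjective on objects. Define $f^*B$ to have objects $A_0$ and $f^*B(\xx)=B(f\xx)$. Then $f^*B\to B$ is a trivial fibration. If all $A(\xx)\to B(f\xx)$ are weak equivalences, so is $f$.
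\end{lemma}
\pf The map $f^*B\to B$ clearly lifts against the generators in \ref{enrich}(1). Apply \ref{enrich}(2) to $A\to f^*B$.
\eop

Let $UX$ be the simplicial set $m\mapsto X_{(m)}$. The functor $U$ is right adjoint to $D\mapsto D\oplus\ast$.

\begin{lemma}\label{quasi}
The functor $U$ is right Quillen for Joyal's model structure. If $X$ is fibrant, the homotopy category of the quasi-category $UX$ is $\tau X$.

If $A$ is Segal, then $\Ho(\ast,A)$ is the set of isomorphism classes of objects of $\tau A$. The space of paths from $x$ to $y$ in $\Map(\ast,A)$ is the union of those connected components of $\Map(\ast,A(x,y))$ which are invertible in $\tau A$.
\end{lemma}
\pf The left adjoint preserves cofibrations. It takes inner horns to trivial cofibrations by Lemma \ref{oplus}. It does the same to $\{0\}\to\Ib$, since $\Ib\to\ast$ is a trivial fibration by Lemma \ref{surj}. So $U$ takes fibrations between fibrant objects to isofibrations of quasi-categories, and is right Quillen.

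The functor $\Sigma$ is left Quillen from $\Mm$ to $n$-precats with two marked objects, and its right adjoint is $X\mapsto X(x,y)$. For fibrant $X$, the two adjunctions identify the fiber of $\Map(I,X)\to\Map(\ast,X)^2$ over $(x,y)$ both with the mapping space of $UX$ from $x$ to $y$ and with $\Map(\ast,X(x,y))$. Composition in both homotopy categories is given by the $2$-simplices of $UX$. Moreover $\Map(\ast,X)$ is the maximal Kan subcomplex of $UX$. This proves everything for fibrant objects. For a Segal object, take a fibrant replacement and use \ref{enrich}(3).
\eop

\section{Coinduction and the proof of Theorem \ref{cmc}}

Only the case $n=\omega$ needs proof. In this section a {\em structure} means a cofibrantly generated cartesian model structure on $PC_\omega$ whose cofibrations are the monomorphisms. We identify a structure with its class $V$ of weak equivalences. By (\ref{bM}) and \ref{enrich}(1), $V^+$ is again a structure.

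In every structure $-\times\Ib$ is a cylinder. So $V$ consists of the maps inducing bijections on $\Ib$-homotopy classes of maps into $V$-fibrant objects. Thus $V\subset V'$ if and only if every $V'$-fibrant object is $V$-fibrant.

Let $S$ be a set of monomorphisms. By Cisinski's theorem \cite[1.3.22, 1.3.36]{Ci}, there is a cofibrantly generated model structure $\langle S\rangle$, with the monomorphisms as cofibrations, whose fibrant objects are those with the extension property for
$$j\,\Box\,b_M,\qquad j\in S\cup\{\{0\}\to\Ib\},\quad M\in\Theta^\omega .$$
These objects are stable under exponentiation, so $\langle S\rangle$ is cartesian. It is the least structure containing $S$. We use the same notation for a set of arbitrary maps, replacing each by the first half of a factorization into a monomorphism and a trivial fibration. We also allow structures among the generators, replacing each by a set of generating trivial cofibrations. In particular any set of structures has a join, whose fibrant objects are those fibrant for all of them.

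In any structure, a map $X\to Y$ between fibrant objects is a fibration if and only if it is a retract over $Y$ of its mapping path fibration $X\times_YY^{\Ib}\to Y$. This condition does not depend on the structure.

\begin{lemma}\label{fixed}
The operation $V\mapsto V^+$ preserves inclusions and joins of increasing sequences. Consequently, if $V\subset V^+$, the join $V^\infty$ of $V\subset V^+\subset V^{++}\subset\cdots$ satisfies $(V^\infty)^+=V^\infty$.
\end{lemma}
\pf An object is $V^+$-fibrant exactly when its Segal maps are trivial fibrations and its matching maps are $V$-fibrations. The first condition is independent of $V$, so inclusions are preserved.

Let $V$ be the join of the $V_k$, and let $X$ be $V_k^+$-fibrant for all $k$. The sources and targets of its matching maps are $V_k$-fibrant for all $k$, hence $V$-fibrant. The matching maps are then $V$-fibrations by the remark above. So $X$ is $V^+$-fibrant. Thus $V^+$ is contained in the join of the $V_k^+$, and the other inclusion follows from the first assertion.
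\eop

Put $W_0=\langle\emptyset\rangle^\infty$. It is contained in every $V$ with $V^+=V$. For any such $V$, Lemma \ref{oplus} shows that the standard maps are trivial cofibrations. So $A\to Cat(A)$ lies in $V$, and $V$-fibrant objects are easy $\omega$-categories.

Let $E$ be a set of representatives for the easy equivalences between countable easy $\omega$-categories. If $p:A\to B$ is in $E$, then up to isomorphism so are the maps $A(x,y)\to B(px,py)$ and the Segal maps of $A$ and $B$. Also $p$ is surjective on objects. By \ref{enrich}(3), $p\in\langle E\rangle^+$. We may therefore define
$$W=\langle E\rangle^\infty ,$$
and $W^+=W$. We shall show that $W$ is the class of weak equivalences of \S 3.

\begin{lemma}\label{easy}
Every easy equivalence between easy $\omega$-categories lies in $W$. In particular, easy $\omega$-categories are Segal for $W$.
\end{lemma}
\pf The hypotheses on such a map $A\to B$ are lifting properties for countably many maps between finitely presentable objects. Closing countable subobjects of $A$ and $B$ under chosen liftings, we write the map as a filtered union of members of $E$.

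It remains to see that $W$ is closed under filtered colimits. Factor a weak equivalence of filtered diagrams as a projective trivial cofibration followed by an objectwise trivial fibration. The colimit of the first is a trivial cofibration. The colimit of the second is a trivial fibration, because the $b_M$ are maps between finitely presentable objects.
\eop

\begin{proposition}[Coinduction]\label{coind}
Let $S$ be a set of maps, and put $V=\langle W,S\rangle$. If $S\subset V^+$, then $S\subset W$.
\end{proposition}
\pf We have $W=W^+\subset V^+$, so $V\subset V^+$. Replacing $V$ by $V^\infty$, it suffices to show that a structure with $V^+=V$ is contained in $W$.

Consider the $W_0$-fibrations $p:X\to Y$ which lie in $V$ and have $V$-fibrant target. We claim that they are easy equivalences. The object $X$ is $W_0$-fibrant, so both $X$ and $Y$ are Segal for $V$. By \ref{enrich}(3) and Lemma \ref{quasi} for $V$, the map $Up$ is essentially surjective. By Lemma \ref{quasi} for $W_0$, it is an isofibration of quasi-categories. So $p$ is surjective on objects. Each $X(x,y)\to Y(px,py)$ is again a map of the kind considered, by \ref{enrich}(3) and Lemma \ref{oplus}. The claim follows. By Lemma \ref{easy}, all these maps $p$ lie in $W$.

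Let $A\to LA$ be a functorial $V$-fibrant replacement. Factor it as a $W_0$-trivial cofibration followed by a $W_0$-fibration. By the claim, both factors lie in $W$. If $f\in V$, then $Lf$ is an $\Ib$-homotopy equivalence, so it lies in $W$. By two-out-of-three, $f\in W$.
\eop

\begin{lemma}\label{sim}
Let $B$ be a hom-component of an easy $\omega$-category $A$. For objects $x,y$ of $B$, we have $x\sim y$ if and only if they have the same class in $\Ho(\ast,B)$, computed for $W$.
\end{lemma}
\pf Suppose the classes agree. By Lemma \ref{quasi}, $x$ and $y$ are isomorphic in $\tau B$. By the same lemma for $B(x,y)$ and $B(y,x)$, mutually inverse isomorphisms are represented by objects $u$ and $v$. Since $B$ is easy, these extend to an inverse pair. Its long edges represent the composites in $\tau B$, so they have the same classes as the identities. Thus ``having the same class'' has the property defining $\sim$, and is contained in $\sim$.

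For the converse, consider all the edges $u:x\to y$, in all hom-components $B'$ of $A$, which occur as the first edge of an inverse pair with $\sigma_{02}\sim1_x$ and $\sigma'_{02}\sim1_y$. Let $S$ be the set of the corresponding maps $B'\to B'\cup^I\Ib$, and put $V=\langle W,S\rangle$. Objects related by $\sim$ become $\Ib$-homotopic in one of these pushouts. So they have the same class for $V$. Applying this to the long edges, we see that each of our edges $u$ is invertible in the category $\tau B'$ computed for $V$.

We show that $B'\to B'\cup^I\Ib$ lifts against any $V^+$-fibration $X\to Y$ between $V^+$-fibrant objects. This is a lifting problem for $I\to\Ib$ against $UX\to UY$, and by Lemma \ref{quasi} the given edge of $UX$ is invertible. The simplicial set $\Ib$ is obtained from $I$ by attaching the simplices $010$, $0101,\ldots$ along horns $\Lambda^k_0$ with first edge $01$. Joyal's theorem \cite{Jo} says that an inner fibration of quasi-categories lifts such horns when the first edge is invertible. So the lifting exists, and $S\subset V^+$.

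Proposition \ref{coind} gives $V=W$. Hence objects related by $\sim$ have the same class for $W$.
\eop

\noindent{\em Proof of Theorem \ref{cmc}:}
Since $A\to Cat(A)$ lies in $W$, it suffices to show that a map $f$ between easy $\omega$-categories lies in $W$ exactly when it is an exterior equivalence.

If $f\in W=W^+$, then by \ref{enrich}(3) all its hom-components lie in $W$ and are essentially surjective on $\tau$. By Lemmas \ref{quasi} and \ref{sim}, $f$ is an exterior equivalence.

Conversely, suppose $f$ is an exterior equivalence. Let $S$ be the set of its hom-components, and $V=\langle W,S\rangle$. A member of $S$ is a map between objects which are Segal for $V$. It induces members of $S$ on the precats of morphisms. By Lemma \ref{sim} it is essentially surjective on $\tau$ computed for $W$, hence also for $V$. So $S\subset V^+$ by \ref{enrich}(3), and $f\in W$ by Proposition \ref{coind}.
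\eop

From now on, unless another structure is specified, $PC_n$ has the structure of Theorem \ref{cmc}. For every $n$, fibrant objects are easy by Lemma \ref{oplus}, and easy $n$-categories are $n$-nerves. The second fact is Lemma \ref{easy} for $n=\omega$. For finite $n$ it follows by induction from \ref{enrich}(3).

\section{Nerves as fibrant objects}

Call a map {\em level-surjective} if all its components are surjective on objects and, when $n$ is finite, its components in $PC_0$ are bijective. This is the right lifting property for the set $P$ of cofibrations
$$\Delta^{m_1}\oplus(\cdots\oplus(\Delta^{m_l}\oplus e)),\qquad 0\leq l\leq n,\ l\mbox{ finite},\ m_i\geq 1,$$
where $e$ is $\emptyset\to\ast$, or also $\ast\sqcup\ast\to\ast$ when $l=n$.

\begin{lemma}\label{level}
A level-surjective map is a weak equivalence. Its source is an $n$-nerve if and only if its target is.
\end{lemma}
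\pf For finite $n$, the first assertion follows from Lemma \ref{surj} by induction. For $n=\omega$, let $S$ be the set of components of the map. Lemma \ref{surj} gives $S\subset\langle W,S\rangle^+$, and Proposition \ref{coind} applies.

Each component of the source or of the target occurs in a component of the map. All these components are level-surjective, hence weak equivalences. Since finite products preserve weak equivalences, the Segal conditions on the two sides are equivalent.
\eop

\noindent{\em Proof of Theorem \ref{fib}(1):}
By Lemma \ref{level} and Smith's theorem, there is a model structure with generating cofibrations $P\cup K$ and the given weak equivalences. Call it the $K$-structure. Its trivial cofibrations are trivial cofibrations in the original sense, so fibrant objects are $K$-fibrant. For an $n$-precat $X$, let $X\to Y$ be a fibrant replacement in the original sense.

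Suppose $X$ is $K$-fibrant. It has the extension property for $K$, whose members are trivial cofibrations of the $K$-structure. By Brown's factorization lemma \cite{Br}, there is an object mapping to both $X$ and $Y$ by trivial fibrations of the $K$-structure. These maps are level-surjective and $Y$ is a nerve. So $X$ is a nerve by Lemma \ref{level}.

Conversely, suppose $X$ is a nerve with the extension property for $K$. Put $Z=X\times_YY^{\Ib}$, and let $q:Z\to Y$ be evaluation at the other endpoint. We show that $q$ has the right lifting property for $P\cup K$. Then $Z$ is $K$-fibrant, and so is its retract $X$.

For $P$, consider more generally the maps
\begin{equation}\label{span}
X\times_YT\longrightarrow Y',
\end{equation}
where $X$ is a nerve, $X\to Y$ is a weak equivalence, $Y$ and $Y'$ are fibrant, and $T\to Y\times Y'$ is a fibration whose two projections are trivial fibrations. In $PC_0$ such a map is bijective.

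In higher dimensions it is surjective on objects. Indeed, lift an object $y'$ of $Y'$ to an object $t$ of $T$, lying over $(y,y')$. By \ref{enrich}(3) and Lemma \ref{quasi}, there is a map $\Ib\to Y$ joining $y$ to the image of an object $x$ of $X$. Pair it with the constant map at $y'$, and lift the pair to $T$ starting at $t$. The endpoint of the lift, together with $x$, is an object of $X\times_YT$ over $y'$.

The map induced by (\ref{span}) over any sequence of objects is again of the form (\ref{span}). The conditions on fibrations pass down by Lemma \ref{oplus}. The map from $X(\xx)$ to the corresponding component of $Y$ is a weak equivalence by \ref{enrich}(3) and the Segal conditions. It follows that (\ref{span}) is level-surjective, and in particular so is $q$.

Finally, take a lifting problem for a member $A\to A'$ of $K$ against $q$. Extend $A\to X$ to $A'$. Together with the given map $A'\to Y$, this yields a map $A'\to Y\times Y$. Lift it along the fibration $Y^{\Ib}\to Y\times Y$, extending the given map on $A$. This solves the problem.

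The two special cases are $K=\emptyset$ and $K$ the set of standard maps.
\eop

\topic{Strict categories}

A strict $k$-category with $k\leq n$ is regarded as an $n$-precat by its nerve. It is {\em gaunt} if all its invertible cells are identities.

\begin{lemma}\label{strict}
Let $n\geq 1$, and let $B$ be a strict $k$-category with $k\leq n$ finite.
\newline
(a) Let $T$ be $I$ or $\Ib$. If $H:A\times T\to B$ is constant on $\{a\}\times T$ for every object $a$, then $H$ factors through $A$.
\newline
(b) If $B$ is gaunt, then $B^{\Ib}=B$ and $B$ is fibrant.
\end{lemma}
\pf (a) The map $H$ is determined by its effect on objects and by the maps $H_{st}:A(a,a')\to B(Ha,Ha')$, one for each arrow $s\to t$ of $T$. Apply $H$ to the degeneracy $A(a,a')\to A(a,a,a')$ over a $2$-simplex $(s,s',t)$ of $T$. The first edge goes to an identity, so $H_{st}=H_{s't}$. The other degeneracy gives $H_{st}=H_{st'}$ for a $2$-simplex $(s,t',t)$. Hence all the $H_{st}$ agree.

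(b) The equality follows from (a). If $Y$ is fibrant and $Y^{\Ib}=Y$, then any map from a fibrant object to $Y$ is a fibration, since it equals its mapping path fibration. Now argue by induction on $k$. The sources and targets of the matching maps of $B$ are gaunt strict $(k-1)$-categories, or are $\emptyset$ or $\ast$ if $k=0$. They are fibrant, so the matching maps are fibrations. (For $n=1$ this is automatic.) The Segal maps are isomorphisms, and \ref{enrich}(4) applies.
\eop

Let $\pi_0A$ be the coequalizer of $A_{(1)}\rightrightarrows A_0$. For a set $S$, Lemma \ref{strict} gives $\Ho(A,S)=\Hom(A,S)=\Hom(\pi_0A,S)$. So $\pi_0$ takes weak equivalences to bijections.

\medskip
\noindent{\em Proof of Theorem \ref{fib}(2):}
Let $B$ be the strict $2$-category with one object, one arrow, and the group ${\bf Z}/2$ of $2$-cells. (The first footnote of \cite{S97} uses such examples to show that there are too few strict morphisms.) Suppose $B$ is fibrant in a cartesian structure with our weak equivalences.

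Let $A$ be cofibrant in that structure. The map $\Hom(A,B)\to\Ho(A,B)=\Ho(\ast,B^A)$ is surjective. By Lemma \ref{strict}(a), all arrows of $B^A$ are identities, so $\pi_0(B^A)=\Hom(A,B)$. Since $\pi_0$ inverts weak equivalences, the map is also injective.

Apply this to the terms of a cosimplicial resolution $A^\bullet$ of $\ast$. We find that $\Map(\ast,B)=\Hom(A^\bullet,B)$ is a constant simplicial set. But two applications of Lemma \ref{quasi} give $\pi_2\Map(\ast,B)\cong{\bf Z}/2$, a contradiction.
\eop

\section{Cutting down the site}

We now prove Theorem \ref{site}. Write $r_!$ and $r_*$ for the left and right adjoints of $r$. Both are fully faithful. The implication from (b) to (c) is trivial.

\begin{lemma}\label{boundary}
If $n$ is finite and $|M|\geq n+2$, then $b_M$ is a trivial cofibration of $n$-precats.
\end{lemma}
\pf Say that a cofibration $A\to A'$ has {\em rank $\leq k$} if, for every fibrant $X$, the homotopy fibers of $\Map(A',X)\to\Map(A,X)$ are $k$-truncated. Here $(-1)$-truncated means empty or contractible, and $k$-truncated means contractible for $k\leq-2$. Rank $\leq-2$ is thus equivalent to being trivial. We prove by induction on $n$ that $b_M$ has rank $\leq n-|M|$. This is clear for $n=0$.

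For $M=0$ we must see that $\Map(\ast,X)$ is $n$-truncated. Its path spaces are $(n-1)$-truncated by Lemma \ref{quasi} and induction, so this holds.

For $M=(1,M')$ we have $b_M=\Sigma b_{M'}$. Over a pair of objects $(x,y)$ of $X$, the map $\Map(\Sigma b_{M'},X)$ becomes $\Map(b_{M'},X(x,y))$. So the rank is $\leq n-1-|M'|$, as required.

For $M=(m,M')$ with $m\geq2$, we use induction on $m$. Let $\lambda$ be the inner horn $\Lambda^m_1\to\Delta^m$. By Lemma \ref{oplus}, $\lambda\ho b_{M'}$ is trivial. It factors as a pushout of $b_{(m-1,M')}$ followed by $b_M$. Pushouts preserve bounds on the rank. Hence $\Map(b_M,X)$ is, up to equivalence, a section of a map with $(n-|M|+1)$-truncated fibers. The homotopy fibers of a section are path spaces in these fibers, so they are $(n-|M|)$-truncated.
\eop

\noindent{\em Proof that (a) implies (b):}
Adding retracts to $\Cc$ does not change its category of presheaves. So we may assume that $M\leq M'\in\Cc$ implies $M\in\Cc$. For $n=\omega$ we then have $\Cc=\Theta^\omega$, and Theorem \ref{cmc} applies. Suppose $n$ is finite.

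Let $A^\Cc\subset A$ be generated by the elements over objects of $\Cc$. It is built from cells $b_M$ with $M\in\Cc$, and $rA^\Cc=rA$. The counit $r_!r\to1$ is an isomorphism on $h(M)$ for $M\in\Cc$, and both functors preserve colimits. By induction on the degrees of the cells, it is an isomorphism on $A^\Cc$. Thus
$$r_!rA=A^\Cc .$$
The inclusion $A^\Cc\to A$ is built from cells $b_M$ with $M\notin\Cc$. These have $|M|\geq n+2$, so the inclusion is a weak equivalence by Lemma \ref{boundary}.

Call a map $f$ of presheaves on $\Cc$ a weak equivalence if $r_!f$ is one. Call it a cofibration if it is injective over the objects of $\Cc$ of length $<n$. By the previous paragraph, $r$ preserves and reflects weak equivalences, and it clearly preserves cofibrations. If $M$ has length $<n$, then $rh(M)$ is generated by elements over objects of length $<n$. It follows that $r_*$ preserves cofibrations. So does $r_!$, because $r_!f=(r_*f)^\Cc$.

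Let $G$ be a set of generating cofibrations for $PC_n$. Since $f=rr_!f$ and $r$ preserves colimits, $rG$ generates the cofibrations just defined. If $f$ has the right lifting property for $rG$, then $r_*f$ is a trivial fibration. So $r_!f=(r_*f)^\Cc$ is a weak equivalence. Smith's theorem for $r_!$ now gives the model structure.

Both $r$ and $r_!$ preserve cofibrations and weak equivalences, and they induce inverse equivalences of homotopy categories. So both are left Quillen equivalences. Finally, $r$ preserves products and colimits, which gives $f\,\Box\,g=r(r_!f\,\Box\,r_!g)$. Hence the structure is cartesian.
\eop

\topic{An obstruction for each missing shape}

Let $C(A)$ be the normalized chain complex of the multisimplicial set $A$, with coefficients in ${\bf F}_2$. It has a basis of nondegenerate elements, those of shape $M$ lying in degree $|M|$. The functor $C$ preserves colimits and monomorphisms. Write $H_*$ for its homology and $C^*$ for the dual complex.

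By the Eilenberg--Zilber theorem, $A\times\Ib\to A$ is a homology isomorphism. (For $n=\omega$, write $A$ as the union of the subobjects generated by elements over sequences of bounded length.) So trivial fibrations, being $\Ib$-homotopy equivalences, are homology isomorphisms.

\begin{lemma}\label{homology}
A weak equivalence between $n$-nerves is a homology isomorphism. Hence the homology of $n$-nerves is a functor on the homotopy category of $PC_n$.
\end{lemma}
\pf The nerves are the fibrant objects of the $\emptyset$-structure. By Brown's lemma it suffices to treat its trivial fibrations, which are the level-surjective maps $f:A\to B$. We show by induction on $k$, for all $n$ at once, that the cone of $C(f)$ has no homology in degrees $<k$. This is clear for $k=0$, and for $n=0$.

For $n\geq1$, Lemma \ref{surj} allows us to replace $B$ by $f^*B$. So we may suppose $f$ is bijective on objects. Compute the homology of the cone by a double complex whose $m$-th column is the sum of the cones of the maps $C(A(\xx))\to C(B(f\xx))$, with $\xx=(x_0,\ldots,x_m)$. The column $m=0$ is acyclic. If the others have no homology in degrees $<k$, the total complex has none in degrees $<k+1$.
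\eop

\begin{lemma}\label{standard}
For a standard map $\varphi$, the map $C(\varphi)$ is either injective with acyclic cokernel, or surjective with an acyclic kernel which vanishes in degrees $<n$.
\end{lemma}
\pf For a simplicial set $D$ and a precat $A$, the description of nondegenerate elements gives an exact sequence
$$0\to C(D_0)\to C(D\oplus A)\to C(D,D_0)\otimes C(A)\to0 .$$
Let $\varphi$ be formed from $m_1,\ldots,m_l,m$ and $g$ as in \S 2. It follows that the kernel and cokernel of $C(\varphi)$ are those of $C(g)$, tensored with
$$C(\Delta^{m_1},\Delta^{m_1}_0)\otimes\cdots\otimes C(\Delta^{m_l},\Delta^{m_l}_0)\otimes C(\Delta^m,\mbox{spine}).$$
This complex is acyclic because its last factor is, and it vanishes in degrees $<l+1$. Either $C(g)$ is injective, or $g=\Sigma^{n-l-1}(\ast\sqcup\ast\to\ast)$. In the second case $C(g)$ is surjective, with kernel in degree $n-l-1$.
\eop

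\begin{lemma}\label{cocycle}
For each $M\in\Theta^n$ there are a gaunt strict category $B_M\in PC_n$, a cocycle $c_M$ on it supported on elements of shape $M$, and a cycle $z_M$ with $c_M(z_M)=1$. The image of $z_M$ in $C(\ast)$ is zero.
\end{lemma}
\pf For $M=0$, take the set $\{p,q\}$, the characteristic function of $p$, and $z_0=p+q$.

For $M=(m,M')$, let $B=B_M$ have objects $0,\ldots,m$, and put
$$B(0,1)=B_{M'},\qquad B(i,i+1)=\{p,q\}\quad(1\leq i<m).$$
Put $B(i,j)=\ast$ if $j=i$ or $j\geq i+2$, and $B(i,j)=\emptyset$ if $j<i$. There is only one possible composition law, and $B$ is gaunt. As a graded vector space, $C(B)$ is the sum of the $C(B(\xx))$, suitably shifted, over the strictly increasing sequences $\xx$. The longest sequence has
$$B(0,\ldots,m)=B_{M'}\times\{p,q\}^{m-1}.$$

Let $c_M$ equal $c_{M'}$ on the copy of $B_{M'}$ indexed by $(p,\ldots,p)$, and zero everywhere else. It is a cocycle because $c_{M'}$ is one and there is no longer sequence.

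Let $z_M$ be the sum of the $2^{m-1}$ copies of $z_{M'}$. Each face map in the first simplicial direction factors through the projection forgetting at least one of the $m$ factors displayed. Forgetting $B_{M'}$ kills $z_M$ by induction, and forgetting another factor kills it because $1+1=0$. Since $z_{M'}$ is a cycle, so is $z_M$. Clearly $c_M(z_M)=1$. The last assertion holds because $z_M$ has positive degree.
\eop

\noindent{\em Proof that (c) implies (a):}
Assume (c). For every fibrant $B$, the counit $\epsilon:r_!rB\to B$ has a section in the homotopy category. Indeed, if $r$ is a left Quillen equivalence, it reflects weak equivalences, since all objects of $PC_n$ are cofibrant; and $r\epsilon$ is an isomorphism. If $r$ is a right Quillen equivalence, the derived counit at $B$ is a weak equivalence which factors through $\epsilon$.

Suppose that $|M|\leq n+1$ and that no $M'\in\Cc$ satisfies $M\leq M'$. As $\Cc$ is nonempty, $M\neq0$. Put $d=|M|-1$, so that $0\leq d\leq n$. Take $B=B_M$, which is fibrant by Lemma \ref{strict}, and $c=c_M$. Since $C^*$ takes colimits to limits, there is an $n$-precat $X$ with
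$$\Hom(A,X)=\{(b,u)\ :\ b:A\to B,\ \ u\in C^d(A),\ \ \delta u=b^*c\}.$$
Let $\pi:X\to B$ be the projection. By construction $\pi^*c$ is a coboundary.

We claim that $\pi$ lifts against every standard map $\varphi:A\to A'$. We are given $b:A'\to B$ and $u\in C^d(A)$ with $\delta u=\varphi^*b^*c$, and we use Lemma \ref{standard}.
\newline
---If $C(\varphi)$ is injective, extend $u$ to a cochain $\tilde u$ on $A'$. Then $b^*c-\delta\tilde u$ is a relative cocycle, so it equals $\delta v$ for a relative cochain $v$. The cochain $\tilde u+v$ gives the lift.
\newline
---If $C(\varphi)$ is surjective with kernel $N$, then $N_{d-1}=0$, so $N_d=\partial N_{d+1}$. Since $\delta u$ vanishes on $N_{d+1}$, the cochain $u$ vanishes on $N_d$. It descends to $A'$ and gives the lift.
\newline
As $B$ is easy, $X$ is therefore an easy $n$-category, and so a nerve.

For $M'\in\Cc$, the precat $h(M')$ has no nondegenerate element of shape $M$. Thus $c$ pulls back to zero under every map $h(M')\to B$. Since $r_!rB$ is a colimit of such representables, $\epsilon^*c=0$. So $(\epsilon,0)$ is a lifting of $\epsilon$ to $X$.

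It follows that $\pi$ has a section in the homotopy category. By Lemma \ref{homology}, $H_{d+1}(X)\to H_{d+1}(B)$ is surjective. But $c$ vanishes on its image, whereas $c(z_M)=1$. This contradiction completes the proof of Theorem \ref{site}.
\eop

\section{Internal $\underline{Hom}$ and $\omega CAT$}

Theorem \ref{cmc} extends the construction of $nCAT$ in \cite[\S 7]{S97} to $n=\omega$. For fibrant $\omega$-precats $A$ and $B$, the exponential $\underline{Hom}(A,B)=B^A$ is fibrant, hence easy. Take as objects the fibrant $\omega$-precats of a given universe, and put
$$\omega CAT(A_0,\ldots,A_m)=\underline{Hom}(A_0,A_1)\times\cdots\times\underline{Hom}(A_{m-1},A_m),$$
with the simplicial structure given by composition. The Segal maps are isomorphisms, so this is an easy $\omega$-category in the next universe. Since $\Ho(\ast,B^A)=\Ho(A,B)$, the category $\tau(\omega CAT)$ is the homotopy category of $PC_\omega$.

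We end by checking that this theory contains the finite-dimensional ones. For finite $n$, let $\iota_n:PC_n\to PC_\omega$ be the functor which extends an $n$-precat constantly in the remaining directions.

\begin{proposition}
The functor $\iota_n$ is right Quillen, and its derived functor is fully faithful.
\end{proposition}
\pf Its left adjoint $\beta_n$ is $\pi_0$ for $n=0$. For $n\geq1$ it is obtained by applying $\beta_{n-1}$ to each $A(\xx)$. The functor $\beta_0$ preserves finite products, being a reflexive coequalizer, so all the $\beta_n$ do. We saw in \S 5 that $\beta_0$ inverts weak equivalences, so it is left Quillen.

Suppose $\beta_{n-1}$ is left Quillen. Then $\beta_n$ preserves cofibrations by \ref{enrich}(1), and $\iota_n$ preserves fibrant objects by \ref{enrich}(4) and Lemma \ref{oplus}. Since $\beta_n$ preserves the cylinder $-\times\Ib$, we have $\Ho(\beta_nA,X)=\Ho(A,\iota_nX)$ for fibrant $X$. So $\beta_n$ preserves weak equivalences and is left Quillen. Finally, $\beta_n\iota_n$ is the identity and all objects are cofibrant, so the derived counit is an isomorphism.
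\eop

\end{document}
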